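# Orthogonal Access Is Optimal for Every Fast-Fading Topology with Decoded Message Passing and Flexible Association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi and Caire asked whether orthogonal access achieves the degrees-of-freedom (DoF) region of every uplink topology when base stations exchange decoded messages and users know only the topology. We prove that it does under fast fading, provided that a base station may pass on whatever it can decode. The DoF region is the convex hull of the sets of users that can be decoded one at a time. The converse covers nonlinear codes, decoding of functions of the messages, and any $o(\log P)$ steps of interaction. It follows from a more general theorem. For arbitrary path gains and any schedule of $L$ decoding steps, Gaussian superposition coding achieves the capacity region to within $O(L\log(2+L^{-1}\log P))$ bits. We also deduce that, for almost all link strength exponents, decoded message passing achieves the generalized DoF region of fully joint processing. Examples show that the optimality of orthogonal access fails without fast fading, without flexible association, or with a number of steps proportional to $\log P$.

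## I. Introduction

In topological interference management (TIM), the transmitters know which links are present but not their coefficients. Jafar [2] related this problem to index coding, and exact solutions are known only for special topologies. For example, time division is optimal for all message sets exactly when the topology is chordal bipartite [3]. Under fast fading, repetition can beat interference avoidance [4], and the networks that allow half a DoF per user have been characterized [5].

In a cellular uplink, a base station can also send a decoded message over the backhaul, so that others can cancel it [6]. Yi and Caire [1] combined this operation with TIM. They identified orthogonal access with the scheduling of acyclic sets of a conflict digraph, and proved it optimal for three classes of topologies defined through perfect and ideal matrices. They left open whether it is optimal for all topologies.

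In [1], each base station passes only its own user's message, even if it can decode others. With that restriction, orthogonal access is already suboptimal for five users (Example 1). We remove the restriction and allow *flexible association*: any base station may decode and pass any message. Under fast fading, the question then has a positive answer for every topology.

The achievable schemes in this paper are not new. Superposition coding with exchange of decoded layers appears in [7], [8], and flexible association in [9], [10]. The closest converse we know is that of Singhal, Seyfi and El Gamal [10]. They treat locally connected linear networks with transmitter channel knowledge and limited backhaul, obtaining optimality among zero-forcing schemes, and among all schemes for Wyner's network.

Our contribution is a converse for all networks. Its collision estimate follows the aligned image sets method of Davoodi and Jafar [11], [12], which has been applied to cellular networks in [13]. The new step is to extract from an arbitrary code a sequence of signal levels, which become the powers of a Gaussian scheme. It is similar in spirit to the density-restoring arguments of communication complexity [14].

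The results are arranged as follows.

1. Section III gives the DoF region of every topology (Theorem 1).
2. Sections IV-A and IV-B approximate the capacity region for arbitrary gains and schedules (Theorem 2) and give the exact generalized DoF (GDoF) region (Theorem 3). Both allow multiple antennas and clusters of jointly processing base stations.
3. Section IV-C shows that decoded message passing is as good as joint processing for generic link strengths (Theorem 4).
4. Section V shows that the assumptions of Theorem 1 are needed.

**Notations.** Logarithms are binary. We write $[K]=\{1,\dots,K\}$, $x^+=\max(x,0)$ and $x(A)=\sum_{i\in A}x_i$. For a set function $\rho$, let
$$\mathcal P(\rho)=\{x\in\mathbb R_+^K:\ x(A)\le\rho(A)\text{ for all }A\subseteq[K]\}.$$
The letter $c$ denotes constants that depend only on the parameters $K,J,f$ defined below. Its value may change between lines.

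## II. System Model

### A. Channel Model

There are $K$ users and $J$ base stations, each with one antenna. Base station $j$ receives
$$Y_j(t)=\sum_{i=1}^K g_{ji}h_{ji}(t)X_i(t)+Z_j(t),\qquad t\in[n].$$
The noises are independent $\mathcal{CN}(0,1)$ variables, and $\frac1n\sum_t\mathbb E|X_i(t)|^2\le1$. The path gains $g_{ji}\ge0$ are known to everyone.

*Fast fading* means that the $h_{ji}(t)$ are mutually independent and identically distributed in $t$. Each has a density on $\mathbb C$ bounded by $f$ and satisfies $\mathbb E|h_{ji}(t)|^2\le1$. Rayleigh and Rician fading are examples. The base stations know the array $\mathbf H$ of fading coefficients. The users know only its law.

### B. Problem Statement

The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with rates $R_1,\dots,R_K$. The codeword $X_i^n$ is a function of $W_i$.

A *schedule* is a sequence $\mathbf S=(S_1,\dots,S_L)$ of nonempty subsets of $[J]$. The set $S_s$ contains the antennas available to the decoder at step $s$. In *plain* message passing every $S_s$ is a singleton. Larger sets model multi-antenna base stations or clusters.

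A code with schedule $\mathbf S$ specifies arbitrary functions $U_s=\varphi_s(W)$ that together determine $W$. At step $s$, the decoder computes an estimate
$$\hat U_s=\psi_s\big(Y^n_{S_s},\mathbf H,\hat U_1,\dots,\hat U_{s-1}\big)$$
and passes it to all base stations. The capacity region $\mathscr C(\mathbf S)$ is the closure of the set of rates for which $\Pr(\hat U_s\ne U_s\text{ for some }s)\to0$ as $n\to\infty$.

Thus a passed message may be a user's message, a part of it, or a function of several messages. What makes it *decoded* is that its correct value does not depend on the fading or the noise. The policies of [1], including time sharing among decoding orders, are special cases with bounded $L$.

For high-SNR statements, let $g_{ji}=\kappa_{ji}P^{\alpha_{ji}/2}$, with constants $\kappa_{ji}>0$ and $\alpha_{ji}\in\mathbb R\cup\{-\infty\}$. Fix the family of allowed sets $S_s$. The GDoF region $\mathscr D$ is the closure of the set of limit points of $R/\log P$ as $P\to\infty$, where $R\in\mathscr C(\mathbf S)$ and $\mathbf S$ may depend on $P$, subject to $L=o(\log P)$.

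A *topology* is given by the sets $\mathcal T_j$ of users heard by each base station $j$. It corresponds to $\alpha_{ji}=1$ for $i\in\mathcal T_j$ and $\alpha_{ji}=-\infty$ otherwise. In this case $\mathscr D$ is the DoF region.

### C. Interference Modeling

The following object records how the undecoded signal levels fall during a schedule.

**Definition 1 (Descent).** Let $a_{ji}\in\mathbb R\cup\{-\infty\}$. A *descent* for $a$ with schedule $\mathbf S$ consists of vectors $0\ge p^0\ge p^1\ge\dots\ge p^L$ in $\mathbb R^K$ and numbers $\lambda^s_j\ge0$, $j\in S_s$, such that
$$p_i^s+a_{ji}\le\lambda_j^s\qquad\text{for all }s\in[L],\ i\in[K],\ j\in S_s. \tag{1}$$
For $A\subseteq[K]$, let $F_s(A)$ be the maximum weight of a matching between $A$ and $S_s$ under the weights $(p_i^{s-1}+a_{ji}-\lambda_j^s)^+$. Put $F=\sum_sF_s$. The descent is *integer* if all $p_i^s$ and $\lambda_j^s$ are integers.

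Here $p_i^s$ is the level of the part of user $i$'s signal that remains undecoded after step $s$. Condition (1) says that these parts arrive at antenna $j$ at level at most $\lambda_j^s$. If $S_s=\{j\}$, then
$$F_s(A)=\Big(\max_{i\in A}(p_i^{s-1}+a_{ji})-\lambda_j^s\Big)^+ .$$

## III. Orthogonal Access

### A. What Is Orthogonal Access with Flexible Association?

**Definition 2 (Peelable Set).** A set of users is *peelable* if it can be listed as $i_1,\dots,i_m$, with base stations $j_1,\dots,j_m$, so that
$$i_k\in\mathcal T_{j_k},\qquad i_l\notin\mathcal T_{j_k}\quad\text{for all }l>k .$$
*Orthogonal access* is time sharing among peelable sets.

When only these users transmit, base station $j_k$ cancels $i_1,\dots,i_{k-1}$ and receives $i_k$ without interference. Each of them obtains one DoF.

A peelable set is an acyclic set in the sense of [1] for the association $i_k\mapsto j_k$. Equivalently, the pairs $(i_k,j_k)$ form a uniquely restricted matching [15].

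### B. The Optimality of Orthogonal Access

**Theorem 1.** *For every topology, the DoF region under fast fading and plain message passing is*
$$\mathscr D=\operatorname{conv}\{\mathbf 1_A:\ A\text{ is peelable}\}.$$

*Proof.* See Appendix F.

**Remark 1.** The sum DoF is the largest size of a uniquely restricted matching of the topology. If the $\mathcal T_j$ are the closed neighborhoods of a graph, this is its Grundy domination number [16].

The theorem also bounds the fixed-association model of [1].

**Corollary 1.** *Let $J=K$ and $j\in\mathcal T_j$ for all $j$, and assume fast fading.*

1. *Every DoF tuple achievable with fixed association is achieved by orthogonal access with flexible association.*
2. *If $\mathcal T_j=\{j,\dots,j+D-1\}$ modulo $K$, with $1\le D\le K$, the symmetric DoF is $(K-D+1)/K$ in both models.*
3. *Let $q$ be the number of distinct sets $\mathcal T_j\setminus\{j\}$. Every peelable set becomes an acyclic set of the original conflict digraph after the removal of at most $q$ users.*

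*Proof.* Part 1 follows from Theorem 1. For part 2, achievability is [1, Corollary 3]. Conversely, $j_1$ hears $D$ users, and only one of them belongs to the peelable set. So the set has at most $K-D+1$ elements.

For part 3, suppose that $k<l$ and $\mathcal T_{j_k}\setminus\{j_k\}=\mathcal T_{j_l}\setminus\{j_l\}$. Since $i_l\in\mathcal T_{j_l}\setminus\mathcal T_{j_k}$, we get $i_l=j_l$. Hence at most $q$ indices have $i_l\ne j_l$, and we remove those users. ∎

## IV. Arbitrary Link Strengths

### A. Inner and Outer Bounds

Choose powers $1\ge P_i^0\ge\dots\ge P_i^L\ge0$. User $i$ superposes $L$ independent Gaussian codewords, the $s$-th having power $P_i^{s-1}-P_i^s$. The leftover power $P_i^L$ goes to a dummy codeword. At step $s$, the decoder cancels the earlier layers and decodes the $s$-th layers, treating the later ones as noise.

Put $v_i=(g_{ji}h_{ji})_{j\in S_s}$ and $\Sigma_s=I+\sum_iP_i^sv_iv_i^\dagger$. The standard multiple-access theorem shows that step $s$ supports all layer rates in $\mathcal P(C_s)$, where
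$$C_s(A)=\mathbb E\log\det\Big(I+\Sigma_s^{-1}\sum_{i\in A}(P_i^{s-1}-P_i^s)v_iv_i^\dagger\Big).$$
Let $\mathscr G(\mathbf S)$ be the convex hull of the sets $\sum_s\mathcal P(C_s)$ over all choices of powers. Then $\mathscr G(\mathbf S)\subseteq\mathscr C(\mathbf S)$.

From now on, put
$$a_{ji}=\lceil\log g_{ji}\rceil,\qquad \bar a=\max_{j,i}a_{ji}^+,$$
with $a_{ji}=-\infty$ when $g_{ji}=0$.

**Lemma 1 (Inner Bound).** *For an integer descent for $a$, the powers $P_i^s=4^{p_i^s}$ give $C_s(A)\ge2F_s(A)-c$ for all $s$ and $A$.*

*Proof.* See Appendix B.

**Lemma 2 (Outer Bound).** *For each $R\in\mathscr C(\mathbf S)$ there is a random integer descent for $a$ with schedule $\mathbf S$, taking finitely many values, such that*
$$R(A)\le2\,\mathbb E F(A)+cL\log(2+\bar a/L)\qquad\text{for all }A\subseteq[K].$$

*Proof.* See Appendix D.

The proof of Lemma 2 uses a genie. After each step, the genie reveals the transmitted symbols down to a level chosen separately for each antenna and time slot. Below that level, the received signal is essentially saturated. Since decoding succeeded, the information above that level must satisfy the multiple-access constraints $F_s$. The levels in a random time slot form the descent.

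### B. The Optimality of Layered Decoding

**Theorem 2.** *For all path gains, every schedule $\mathbf S$ of length $L$ and every $R\in\mathscr C(\mathbf S)$, there is $R'\in\mathscr G(\mathbf S)$ with $R'\le R$ and*
$$\sum_i(R_i-R_i')\le cL\log(2+\bar a/L).$$

**Theorem 3.** *The GDoF region $\mathscr D$ is the closed convex hull of the sets $\mathcal P(F)$, over all descents for $\alpha$ with allowed schedules. If the schedule is fixed, the same holds with the descents for that schedule. If all finite $\alpha_{ji}$ are integers, integer descents suffice.*

*Proof.* See Appendix E.

**Remark 2.** For fixed $L$, the gap in Theorem 2 is $O(\log\log P)$. Since the schedule is arbitrary, the two theorems also describe the tradeoff between rate and number of passing steps.

**Remark 3.** Theorems 2 and 3 extend to multi-antenna users. Index each transmit antenna separately and restrict $A$ to unions of the users' antenna sets. The converse uses only that the inputs outside $A$ are determined by the other users' messages. For achievability, each user splits its message among its antennas.

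### C. When Does Message Passing Match Joint Processing?

Let $\nu(A)$ be the maximum weight of a matching between $A$ and $[J]$ under the weights $\alpha_{ji}^+$. By Theorem 3 with $\mathbf S=([J])$, the GDoF region of joint processing of all antennas is $\mathcal P(\nu)$.

Call $\alpha$ *generic* if, in the bipartite graph of links with $\alpha_{ji}>0$, the alternating sum of the exponents around every cycle is nonzero. This excludes only finitely many hyperplanes.

**Theorem 4.** *If $\alpha$ is generic, plain message passing has GDoF region $\mathscr D=\mathcal P(\nu)$.*

*Proof.* See Appendix G.

**Remark 4.** The loss relative to joint processing in Theorem 1 is therefore caused by equal link exponents. An arbitrarily small generic perturbation removes it. The price is that the number of steps must grow as the perturbation shrinks, because for a fixed schedule the region in Theorem 3 is continuous in $\alpha$.

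## V. Discussion: Which Assumptions Are Needed?

### A. Flexible Association

**Example 1.** Let $\mathcal T_j=\{j-1,j,j+1\}$ modulo 5. With fixed association, acyclic sets have at most two users, so orthogonal access gives $2/5$ DoF per user.

Now use two slots. Users 1 and 3 transmit in the first, users 2 and 4 in the second, and user 5 repeats one symbol in both.

- Base stations 2 and 3 each have a clean slot, so they decode and pass $W_2$ and $W_3$.
- After cancellation, base stations 1 and 4 each see user 5 alone in one slot. They remove it from the other slot and decode $W_1$ and $W_4$.
- Base station 5 decodes last.

Each user obtains $1/2$ DoF, although every base station passes only its own message. In particular, the linear optimum $2/5$ stated in [1, Theorem 8] does not hold for this topology.

The gain arises because base stations 1 and 4 resolve user 5. If they may also pass it, the peelable set $\{1,2,3\}$ and its rotations give $3/5$. This is optimal by Corollary 1, after relabeling the base stations. ◊

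### B. Fast Fading

**Example 2.** There are 18 vectors in $\mathbb R^4$ that form nine orthogonal bases, each vector lying in exactly two of them [17]. Call two vectors adjacent if they share a basis. An independent set has at most four vectors.

Assign $m$ users to each vector. The base station of a user hears that user and all users of adjacent vectors. By part 3 of Corollary 1, a peelable set has at most $4m+18$ users.

Suppose instead that the fading is constant over four slots. Each user transmits along its vector, and its base station projects onto that vector. All interference vanishes, and the sum DoF is at least $18m/4$. This exceeds $4m+18$ when $m\ge37$. ◊

### C. The Number of Steps

**Example 3.** Take two users with $g_{11}=g_{22}=2^N$ and $g_{12}=g_{21}=2^{N-m}$, where $P=4^N$ and $m$ is a fixed positive integer. The topology is fully connected, so Theorem 1 gives sum DoF 1.

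Alternate between base stations 1 and 2, starting from $p^0=(0,-m)$. At step $s$, take $\lambda^s=N-(s+1)m$ and lower the level of that base station's user by $2m$. This is a descent with $L=\lfloor N/m\rfloor-1$ steps, each having $F_s([2])=2m$.

By Lemma 1, the sum rate is at least $L(4m-c)$. Thus at most $(\log P)/(2m)$ steps give sum DoF at least $2-c/(2m)$. Since $m$ is arbitrary, the condition $L=o(\log P)$ cannot be replaced by $L\le\varepsilon\log P$ for any $\varepsilon>0$. ◊

## VI. Conclusion

Under fast fading and flexible association, orthogonal access achieves the DoF region of every topology. For arbitrary gains, superposition coding with successive decoding is approximately optimal for every schedule. We have not determined the region for general topologies with longer coherence times, with fixed association, or with unlimited interaction. Section V shows that the answer is different in each of these settings.

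## Appendix

### A. Polymatroids and Matchings

A *rank function* is a nondecreasing submodular set function that vanishes on $\emptyset$. Each $C_s$ is a rank function [18]. Maximum matching weights are rank functions [19], so $F_s$, $F$ and $\nu$ are too. We use the following standard facts [20, Chapters 17 and 44].

- **(P1)** For rank functions, $\mathcal P(\rho+\rho')=\mathcal P(\rho)+\mathcal P(\rho')$.
- **(P2)** For $R\ge0$, the maximum of $x([K])$ over $x\in\mathcal P(\rho)$ with $x\le R$ equals $\min_A[\rho(A)+R(A^c)]$. Hence, if $R(A)\le\rho(A)+\gamma$ for all $A$, some $R'\in\mathcal P(\rho)$ has $R'\le R$ and $R([K])-R'([K])\le\gamma$.
- **(P3)** If $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$, then $\max_{x\in\mathcal P(\rho)}\mu\cdot x=\sum_m(\mu_m-\mu_{m+1})\rho([m])$.
- **(Egerváry)** For nonnegative integer weights $\omega_{ji}$, the maximum matching weight equals the minimum of $\sum_ju_j+\sum_iz_i$ over nonnegative integers with $u_j+z_i\ge\omega_{ji}$.

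### B. Proof of Lemma 1

Fix $s$ and $A$. Take an optimal matching whose edges $(j_k,i_k)$, $k\in[m]$, have positive weights $\omega_k$. By (1), each matched user has $p_i^s\le p_i^{s-1}-1$. Its layer therefore has power at least $\frac34 4^{p_i^{s-1}}$.

Let $\Delta=\operatorname{diag}(2^{-\lambda_j^s})_{j\in S_s}$ and $\sigma=\operatorname{tr}(\Delta\Sigma_s\Delta)$. By (1) and $\lambda_j^s\ge0$, we have $\mathbb E\sigma\le J(1+K)$.

Let $B$ have columns $\sqrt{P_i^{s-1}-P_i^s}\,\Delta v_i$ for $i\in A$. Let $B_k$ be its submatrix on rows $j_1,\dots,j_k$ and columns $i_1,\dots,i_k$. Since $\Delta\Sigma_s\Delta\preceq\sigma I$, the Cauchy–Binet formula gives
$$C_s(A)\ge\mathbb E\log\det(I+B^\dagger B/\sigma)\ge\mathbb E\log|\det B_m|^2-m\,\mathbb E\log\sigma .$$

The $k$-th diagonal entry of $B_m$ is $\beta_kh_{j_ki_k}$, with $\beta_k^2\ge\frac3{16}4^{\omega_k}$. Moreover, $\det B_k$ is affine in $h_{j_ki_k}$ with slope $\beta_k\det B_{k-1}$.

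If $h$ has density at most $f$, then $\Pr(|h+z|^2\le u)\le\pi fu$ for every $z\in\mathbb C$. It follows that $\mathbb E\log|h+z|^2\ge-\log(e\pi f)$. Induction on $k$ now gives
$$\mathbb E\log|\det B_m|^2\ge\sum_k\log\beta_k^2-m\log(e\pi f)\ge2F_s(A)-c .$$
Jensen's inequality bounds $\mathbb E\log\sigma$ by a constant, which completes the proof. ∎

### C. Two Entropy Estimates

For $x\in\mathbb C$ and $k\in\mathbb Z$, let $[x]_k$ be the half-open dyadic square of side $2^k$ that contains $x$. Put $\|x\|=\max(|\operatorname{Re}x|,|\operatorname{Im}x|)$.

Fix $S\subseteq[J]$ and integers $p_i(t)$. For $j\in S$, define
$$\tau_j(t)=\max_i\big(p_i(t)+a_{ji}\big)^+ .$$
Let $\mathcal L$ be the set of integer arrays $\lambda=(\lambda_j(t))$ with $0\le\lambda_j(t)\le\tau_j(t)$. Write $|\lambda|=\sum_{j,t}\lambda_j(t)$, and set
$$q_i(t;\lambda)=\min\Big\{p_i(t),\ \min_{j\in S}\big(\lambda_j(t)-a_{ji}\big)\Big\},\qquad Q_\lambda(x)=\big([x_i(t)]_{q_i(t;\lambda)}\big)_{i,t},$$
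$$w(\lambda)=\prod_{j,t}\frac1{(\tau_j(t)-\lambda_j(t)+1)(\tau_j(t)-\lambda_j(t)+2)} .$$
Note that $\sum_{\lambda\in\mathcal L}w(\lambda)\le1$.

**Lemma 3.** *Let the input array $X$ take finitely many values and be independent of the fading and the noise. Suppose that each $[X_i(t)]_{p_i(t)}$ is deterministic. Write $Y=Y_S^n$.*

*(a) For every $\lambda\in\mathcal L$,*
$$I(X;Y\mid\mathbf H)\le H(Q_\lambda(X))+2|\lambda|+cn .$$

*(b) There is a function $\Lambda=\Lambda(X)\in\mathcal L$ such that*
$$I(X;Y\mid\mathbf H)\ge H(Q_\Lambda(X)\mid\Lambda)+2\,\mathbb E|\Lambda|-\mathbb E\log\frac1{w(\Lambda)}-cn .$$

No independence among the users' inputs is assumed.

*Proof of (a).* Revealing $Q_\lambda(X)$ costs at most its entropy. Then subtract from $Y$ the contribution of the corners of the revealed squares. The remainder $\delta_i(t)$ of each input satisfies $g_{ji}|\delta_i(t)|\le\sqrt2\,2^{\lambda_j(t)}$. The remaining output at $(j,t)$ therefore has second moment at most $1+2K^24^{\lambda_j(t)}$. The Gaussian maximum-entropy bound proves (a).

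*Proof of (b).* Let $\mu$ be the law of $X$, and let $\phi$ be the density of $\mathcal{CN}(0,1)$. Apply Jensen's inequality to the average over fading and noise, with $X$ fixed. This gives
$$h(Y\mid\mathbf H)\ge-\mathbb E\log\sum_{x'}\mu(x')\,\Gamma(X-x'), \tag{2}$$
where
$$\Gamma(\delta)=\prod_{j\in S,\,t}\mathbb E\,\phi\Big(Z_j(t)+\sum_ig_{ji}h_{ji}(t)\delta_i(t)\Big).$$
Each factor is at most 1. Since $\phi$ integrates to 1, each factor is also at most the supremum of the density of its argument. So it is at most $f/|g_{ji}\delta_i(t)|^2$ for every $i$.

Take $x,x'$ in the support of $\mu$ and put $\delta=x-x'$. Let $\lambda_j(t)$ be the least nonnegative integer such that
$$\|\delta_i(t)\|\le2^{\lambda_j(t)-a_{ji}}\quad\text{for all }i .$$
Since $\|\delta_i(t)\|<2^{p_i(t)}$, we have $\lambda\in\mathcal L$ and $\|\delta_i(t)\|\le2^{q_i(t;\lambda)}$. If $\lambda_j(t)\ge1$, minimality gives an $i$ with $|g_{ji}\delta_i(t)|>2^{\lambda_j(t)-2}$. Therefore
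$$\Gamma(\delta)\le\max(1,16f)^{Jn}\,4^{-|\lambda|}.$$
Also, $x'$ lies in one of the $9^{Kn}$ cells of the partition $Q_\lambda$ that equal or touch the cell of $x$.

Let $m_\lambda(x)$ be the $\mu$-mass of the cell of $x$, and let $m^*_\lambda(x)$ be the total mass of these $9^{Kn}$ cells. Summing over cells gives
$$\mathbb E\,\frac{m^*_\lambda(X)}{m_\lambda(X)}\le9^{Kn}. \tag{3}$$
Choose $\Lambda(x)\in\mathcal L$ to maximize $4^{-|\lambda|}m_\lambda(x)/w(\lambda)$. Then
$$\sum_{x'}\mu(x')\Gamma(x-x')\le2^{cn}\sum_{\lambda}4^{-|\lambda|}m^*_\lambda(x)\le2^{cn}\,\frac{4^{-|\Lambda|}m_\Lambda(x)}{w(\Lambda)}\sum_\lambda w(\lambda)\frac{m^*_\lambda(x)}{m_\lambda(x)} .$$
By (3) and Jensen's inequality, the logarithm of the last sum has expectation at most $Kn\log9$. Substitution in (2) gives
$$h(Y\mid\mathbf H)\ge2\,\mathbb E|\Lambda|+\mathbb E\log\frac1{m_\Lambda(X)}-\mathbb E\log\frac1{w(\Lambda)}-cn .$$
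For each $\lambda$, the cell masses form a probability distribution. Gibbs' inequality, applied conditionally on $\Lambda=\lambda$, therefore gives $\mathbb E\log(1/m_\Lambda(X))\ge H(Q_\Lambda(X)\mid\Lambda)$. Subtracting the noise entropy proves (b). ∎

### D. Proof of Lemma 2

Fix a sequence of codes with schedule $\mathbf S$ and vanishing error probability. Each $U_s$ takes at most as many values as $W$, so Fano's inequality gives
$$H(U_s\mid Y_{S_s}^n,\mathbf H,U_1,\dots,U_{s-1})=o(n). \tag{4}$$

**Step 1: The genie.** We construct functions $G_0,\dots,G_L$ of $W$ and random integers $p_i^s(t)$. The variable $G_s$ will determine $G_{s-1}$, $U_s$, all $p_i^s(t)$, and all squares $[X_i(t)]_{p_i^s(t)}$.

Start with $p_i^0(t)=0$ and $G_0=([X_i(t)]_0)_{i,t}$. An integer variable with second moment $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. The power constraint and concavity therefore give $H(G_0)\le cn$.

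At step $s$, write $G=G_{s-1}$ and $Y=Y^n_{S_s}$. Use the notation of Appendix C with $S=S_s$ and $p=p^{s-1}$. Both $\tau$ and $w$ are determined by $G$.

Apply Lemma 3(b) conditionally on each value of $(G,U_s)$. This is allowed because $(G,U_s)$ is a function of $W$, so $X$ remains independent of the fading and the noise. We obtain an array $\Lambda=\Lambda^s$ that is a function of $W$. Define
$$Q=Q_\Lambda(X),\qquad G_s=(G,U_s,\Lambda,Q),\qquad p_i^s(t)=q_i(t;\Lambda).$$
For each $t$ and each value of $W$, the numbers $p_i^s(t)$ and $\Lambda_j^s(t)$ form an integer descent. Denote its functions by $F_{s,t}$. The construction does not depend on $A$.

Put $b_s=\mathbb E\log(1/w(\Lambda))$. Gibbs' inequality gives
$$H(\Lambda\mid G)\le b_s. \tag{5}$$

**Step 2: A lower bound.** By the chain rule, (4) and Lemma 3(b),
$$\begin{aligned}
I(W;Y\mid\mathbf H,G)&=I(U_s;Y\mid\mathbf H,G)+I(X;Y\mid\mathbf H,G,U_s)\\
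&\ge H(U_s\mid G)+H(Q\mid G,U_s,\Lambda)+2\,\mathbb E|\Lambda|-b_s-cn-o(n)\\
&\ge H(U_s,Q\mid G,\Lambda)+2\,\mathbb E|\Lambda|-b_s-cn-o(n).
\end{aligned} \tag{6}$$

**Step 3: An upper bound for each $A$.** Fix $A\subseteq[K]$, and let $Q'$ be the part of $Q$ that concerns users outside $A$. Given $(G,\Lambda)$, apply Egerváry's theorem in each slot to the weights
$$\omega_{ji}(t)=\big(p_i^{s-1}(t)+a_{ji}-\Lambda_j(t)\big)^+,\qquad j\in S_s,\ i\in A .$$
We obtain nonnegative integers satisfying
$$u_j(t)+z_i(t)\ge\omega_{ji}(t),\qquad \sum_ju_j(t)+\sum_{i\in A}z_i(t)=F_{s,t}(A).$$
By minimality, $u_j(t)\le\tau_j(t)-\Lambda_j(t)$. Hence $\Lambda+u\in\mathcal L$.

For $i\in A$, we have $q_i(t;\Lambda+u)\ge p_i^{s-1}(t)-z_i(t)$. The corresponding square thus takes at most $4^{z_i(t)}$ values given $(G,\Lambda)$. For $i\notin A$, the corresponding square is determined by $Q'$, since raising $\Lambda$ only coarsens the partition. Consequently,
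$$H(Q_{\Lambda+u}(X)\mid G,\Lambda)\le H(Q'\mid G,\Lambda)+2\,\mathbb E\sum_t\sum_{i\in A}z_i(t).$$
Reveal $\Lambda$, at the cost (5), and apply Lemma 3(a) with $\lambda=\Lambda+u$. This gives
$$I(W;Y\mid\mathbf H,G)\le b_s+H(Q'\mid G,\Lambda)+2\,\mathbb E|\Lambda|+2\,\mathbb E\sum_tF_{s,t}(A)+cn. \tag{7}$$

**Step 4: Comparison.** The term $2\,\mathbb E|\Lambda|$ cancels between (6) and (7). Since $Q'$ is part of $Q$, we obtain
$$H(U_s,Q\mid G,\Lambda,Q')\le2\,\mathbb E\sum_tF_{s,t}(A)+2b_s+cn+o(n).$$
The variable $Q'$ is a function of $(G,\Lambda,W_{A^c})$. Using (5) once more,
$$H(G_s\mid G_{s-1},W_{A^c})\le2\,\mathbb E\sum_tF_{s,t}(A)+3b_s+cn+o(n).$$
Finally, $G_L$ determines $W$, so $nR(A)\le H(G_L\mid W_{A^c})$. The chain rule yields
$$nR(A)\le2\,\mathbb E\sum_t\sum_sF_{s,t}(A)+3\sum_sb_s+cLn+o(n). \tag{8}$$

**Step 5: The cost of the levels.** Fix $(j,t)$, and let $\tau_j^s(t)$ be the value of $\tau_j(t)$ at step $s$. It is always at most $\bar a$. By (1), if $j\in S_s$, then $\tau_j^{s'}(t)\le\Lambda_j^s(t)$ at every later step $s'$ that uses $j$. Hence
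$$\sum_{s:\,j\in S_s}\big(\tau_j^s(t)-\Lambda_j^s(t)\big)\le\bar a .$$
By the definition of $w$ and concavity of the logarithm,
$$\sum_sb_s\le2JnL\log(2+\bar a/L).$$

Divide (8) by $n$ and choose the slot $t$ uniformly at random. This defines a random descent, the same for all $A$. Its levels $\lambda_j^s$ lie in $\{0,\dots,\bar a\}$ and determine the vectors $p^s$. Its law is therefore supported on a finite set independent of $n$. Passing to a convergent subsequence of laws proves the lemma for achievable rates. The same compactness argument covers their closure. ∎

### E. Proofs of Theorems 2 and 3

*Theorem 2.* Take the random descent of Lemma 2 and assign powers by Lemma 1. The rank function $\rho=\mathbb E\sum_sC_s$ satisfies
$$R(A)\le\rho(A)+cL\log(2+\bar a/L)\qquad\text{for all }A .$$
By (P1), $\mathcal P(\rho)\subseteq\mathscr G(\mathbf S)$. Now apply (P2). ∎

*Theorem 3.* Put $\ell=\frac12\log P$. Choose an integer $c_0$, independent of $P$, such that $|a_{ji}-\ell\alpha_{ji}|\le c_0$ on all present links.

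A descent $(p,\lambda)$ for $\alpha$ gives the integer descent $(\lfloor\ell p\rfloor,\lceil\ell\lambda\rceil+c_0)$ for $a$. Each $F_s(A)$ is multiplied by $\ell$, up to a bounded error. Lemma 1, (P1) and (P2) show that $\mathcal P(F)$ is achievable in GDoF. Time sharing, with the schedules concatenated if they differ, gives the convex hull.

Conversely, a descent $(p,\lambda)$ for $a$ gives the descent $(p/\ell,(\lambda+c_0)/\ell)$ for $\alpha$. Each $F_s(A)$ is divided by $\ell$, up to an error $O(1/\ell)$. By Lemma 2, (P1) and (P2), the distance from $R/\log P$ to the stated convex hull is
$$O\Big(\frac L{\log P}\log\Big(2+\frac{\log P}L\Big)\Big).$$
This tends to zero when $L=o(\log P)$.

Suppose now that the finite exponents are integers. Draw a single $\theta$ uniformly from $[0,1)$, and replace every level $x$ of a descent by $\lfloor x+\theta\rfloor$. This map is monotone, fixes 0 and commutes with integer shifts. It therefore produces an integer descent, with function $F^\theta$ say.

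The rounding preserves the mean of each level, and $F(A)$ is convex in the levels. Hence $F\le\mathbb EF^\theta$. By (P1), $\mathcal P(F)$ lies in the convex hull of the finitely many sets $\mathcal P(F^\theta)$. ∎

### F. Proof of Theorem 1

Achievability was shown in Section III-A. By Theorem 3, it remains to bound $\mathcal P(F)$ for an integer descent with singleton steps.

Let $S_s=\{j\}$. All levels $p_i^{s-1}$ are nonpositive integers, and the finite exponents equal 1. So $F_s(A)$ is 0 or 1. It equals 1 only if $\lambda_j^s=0$ and some $i\in A\cap\mathcal T_j$ has $p_i^{s-1}=0$. By (1), a step with $\lambda_j^s=0$ leaves $p_i^s\le-1$ for every $i\in\mathcal T_j$.

Let $j_1,\dots,j_m$ be the base stations of the steps with level zero, in order. Define the disjoint sets
$$E_k=\mathcal T_{j_k}\setminus\bigcup_{l<k}\mathcal T_{j_l}.$$
Then $F(A)$ is at most the number of indices $k$ with $A\cap E_k\ne\emptyset$. Every $d\in\mathcal P(F)$ therefore satisfies $d(E_k)\le1$ for all $k$ and vanishes outside $\bigcup_kE_k$.

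These constraints define a product of simplices. Its vertices are the indicator vectors of the sets that contain at most one user from each $E_k$ and no other user. Each such set is peelable, with the user from $E_k$ decoded at $j_k$. ∎

### G. Proof of Theorem 4

A decoder with all antennas can simulate any schedule, so $\mathscr D\subseteq\mathcal P(\nu)$.

For the reverse inclusion, fix any numbering of the users. We show that, for every $\varepsilon>0$, some descent with singleton steps satisfies
$$F([m])\ge\nu([m])-\varepsilon\qquad\text{for all }m. \tag{9}$$
By Theorem 3 and (P3), the support function of $\mathscr D$ then dominates that of $\mathcal P(\nu)$ in every nonnegative direction. Both sets are closed, convex and down-closed, so this suffices.

Let $\bar\alpha=\max_{j,i}\alpha_{ji}^+$. For $p\in[-\bar\alpha,0]^K$, let $\nu(A;p)$ be the maximum matching weight between $A$ and $[J]$ under the weights $(p_i+\alpha_{ji})^+$. Call $p$ *reachable* if, for every $\varepsilon>0$, some descent with final vector $p$ satisfies
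$$F([m])+\nu([m];p)\ge\nu([m])-\varepsilon\qquad\text{for all }m .$$
The vector 0 is reachable, by the descent with no steps.

Lowering the final vector of a descent preserves (1) and does not change $F$. Also, $\nu(A;p)$ is continuous in $p$. Hence the limit of a decreasing sequence of reachable vectors is reachable. The infimum of any chain in the box is such a limit, so Zorn's lemma gives a minimal reachable vector $p$.

Put $\tau_j=\max_i(p_i+\alpha_{ji})$, and call $j$ *active* if $\tau_j>0$. Join each active $j$ to the users that attain $\tau_j$. On every edge of this graph, $\alpha_{ji}=\tau_j-p_i>0$. A cycle would have alternating sum zero, so the graph is a forest by genericity. Suppose that some base station is active.

*Case 1: Some active $j$ has only one neighbor $i$.* For small $\eta>0$, append a step at $j$ with level $\tau_j-\eta$, and lower $p_i$ by $\eta$. If $i\in A$, then $F(A)$ increases by $\eta$, while $\nu(A;p)$ decreases by at most $\eta$. If $i\notin A$, neither changes. The new vector is reachable, which contradicts minimality.

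*Case 2: Every active base station has at least two neighbors.* Let $i$ be the largest-numbered user incident to an edge of the forest. Root each nontrivial tree at a user, taking $i$ as the root of its tree. Match every active base station to one of its children.

This matching uses only users numbered below $i$. Its weight is $\sum_j\tau_j^+$, which no matching can exceed. Hence lowering $p_i$ slightly leaves $\nu([m];p)$ unchanged for $m\ge i$. It is also unchanged for $m<i$, since then $i\notin[m]$. This again contradicts minimality.

In both cases $p_i>-\bar\alpha$, so the new vector stays in the box. We conclude that no base station is active. Thus $\nu(\cdot\,;p)=0$, and reachability of $p$ is exactly (9). ∎
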